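\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{\sc Strategy-proofness in the Edgeworth Box:\\ A Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize the strategy-proof rules for dividing any finite number of divisible goods between two agents with continuous, strictly increasing and strictly convex preferences. Individual rationality, efficiency and continuity of the rule are not assumed. Up to the breaking of ties, every such rule is a \emph{hub-and-spoke rule}. One fixed agent chooses from a fixed set of allocations, the hub. The two agents may then move away from his choice by mutual consent, along one of a family of predetermined straight lines. These lines are arranged so that he never wants to use more than one of them. The fixed-proportion trading rules of Barber\`a and Jackson (1995) are the case in which the hub is a single point.
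\end{abstract}

\section{Introduction}

Two parties divide a fixed stock of several divisible goods. This is the smallest economy with gains from trade, and incentives already conflict with efficiency in it. Hurwicz (1972) showed that no rule is strategy-proof, efficient and individually rational. Zhou (1991) showed that a strategy-proof and efficient rule gives everything to one fixed agent. A designer who insists on dominant strategies must therefore give up efficiency, and then needs to know which rules remain.

Barber\`a and Jackson (1995) answered this question for individually rational rules: the agents trade away from their endowments in proportions fixed in advance. Individual rationality supplies an allocation that both agents can secure, and all trades are measured from it. Many division problems come with no such allocation. The two parties may hold the goods jointly, or one of them may be entitled to choose first. Sprumont (1995) dispensed with individual rationality, but for two goods and continuous rules. To our knowledge, the following question has remained open: what are \emph{all} the strategy-proof rules in a two-agent exchange economy?

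We answer it for any number of goods (Theorem~\ref{thm}). Two kinds of strategy-proof rules are familiar, dictatorship on a fixed set and fixed-proportion trading. We show that they can be combined in exactly one way. The dictator chooses first, fixed-proportion trades are attached to the allocations he may choose, and these trades must be mutually exclusive from his point of view. The right to choose can never be shared, for instance by letting each agent decide on a different group of goods. Once the dictator has reported, the other agent can move the outcome along at most one line.

The main difficulty is that the range of the rule is unknown. It need not be closed, convex or one-dimensional, and there is no endowment to start from. We find a substitute for the endowment by letting both agents report nearly the same linear utility $p\cdot x$. Their interests are then opposed, and the rule acts like a zero-sum game with a value $V(p)$. We prove that $V$ is convex or concave. This identifies the dictator, and $V$ then determines the set from which he chooses.

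Section~\ref{sec:example} presents an example and Section~\ref{sec:prelim} the model. Section~\ref{sec:results} defines hub-and-spoke rules and states the results. Section~\ref{sec:final} discusses their limits and the literature. All proofs are in the Appendix.

\section{A heuristic example}\label{sec:example}

There are ten units of each of two goods. We describe an allocation by agent~1's bundle. Agent~1 may take $(4,6)$ or $(6,4)$, whatever agent~2 says. From $(4,6)$ he may also propose to move along the segment towards $(0,8)$, paying two units of good~1 for each unit of good~2. From $(6,4)$ he may propose to move along the segment towards $(8,0)$, paying two units of good~2 for each unit of good~1. If he proposes a move, each agent names a best point of the segment, and the shorter move is carried out.

Agent~2 cannot gain by lying, since his preferences on a segment are single-peaked and his report only caps the length of the move. Agent~1 might seem to have a reason to lie. After his proposal is cut back, he could regret not having started from the other point. This never happens. Take $x\neq(4,6)$ on the first segment and $y$ on the second. Some mixture of $x$ and $y$ contains no more of either good than $(4,6)$. So if agent~1 likes $x$ at least as much as $(4,6)$, convexity forces him to like $y$ less than $(4,6)$.

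The geometry matters. Suppose that the first segment ran from $(4,6)$ to $(2,10)$ instead. An agent~1 with utility close to $4x_1+3x_2$ would rank $(2,10)$ above $(6,4)$ above $(4,6)$. If agent~2 refused to move, agent~1 would do better to ask for $(6,4)$.

The original rule is not dictatorial, and it jumps between $(4,6)$ and $(6,4)$. Nor is it individually rational for any endowment $e$. If both agents have utility close to $p\cdot x$, individual rationality forces the outcome to cost about $p\cdot e$. The outcome costs $26$ at $p=(3,2)$ and at $p=(2,3)$, which gives $e=(5.2,5.2)$. But it costs $10$ at $p=(1,1)$. Our theorem says that all strategy-proof rules have the shape of this example.

\section{Preliminaries}\label{sec:prelim}

There are two agents and $\ell\geq2$ goods, in total amounts $\Omega\in\R^\ell_{++}$. The set of \textbf{allocations} is $A=\{x\in\R^\ell:0\leq x\leq\Omega\}$. At $x$, agent~1 consumes $x$ and agent~2 consumes $\Omega-x$.

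Each agent may have any continuous, strictly increasing and strictly quasi-concave utility function on $\R^\ell_+$. We write $u_j(x)$ for agent $j$'s utility at the \emph{allocation} $x$, and $\U_j$ for the set of such functions. Thus members of $\U_1$ are increasing in $x$, and members of $\U_2$ are decreasing in $x$.

A \textbf{rule} is a map $f:\U_1\times\U_2\to A$. Rules that depend only on the underlying preferences are a special case. The \textbf{option sets} of a rule are
\[
O_1(u_2)=\{f(u_1,u_2):u_1\in\U_1\},\qquad O_2(u_1)=\{f(u_1,u_2):u_2\in\U_2\}.
\]
The rule is \textbf{strategy-proof} if $f(u)$ maximizes $u_j$ on $O_j(u_{-j})$ for every profile $u$ and every agent $j$.

The following properties are used only to derive consequences of the theorem. A rule is \textbf{individually rational} for $e\in A$ if $u_j(f(u))\geq u_j(e)$ for all $u$ and $j$. It \textbf{treats equals equally} if two agents with the same utility function over bundles receive bundles of the same utility. It is \textbf{dictatorial on its range} if one fixed agent always obtains one of his best points of the range.

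\section{Results}\label{sec:results}

\subsection{Hub-and-spoke rules}

\begin{definition}\label{def:scheme}
A \textbf{scheme} consists of an agent $i$, the \textbf{leader}, a nonempty set $K\subseteq A$, the \textbf{hub}, and a possibly empty family of \textbf{spokes}. A spoke $L\subseteq A$ is a closed set with at least two points that lies on a ray starting at a point $b$, its \textbf{base}, and satisfies $L\cap K=\{b\}$. Distinct spokes share at most a common base. Writing $X$ for the union of the hub and the spokes, we require:
\begin{itemize}
\item[(H1)] every $u_i\in\U_i$ attains a maximum on $K$;
\item[(H2)] for every spoke $L$ with base $b$, every $x\in L\setminus\{b\}$ and every $y\in X\setminus L$, there is $\lambda\in(0,1)$ such that the leader consumes at least as much of every good at $b$ as at $\lambda x+(1-\lambda)y$.
\end{itemize}
\end{definition}

Condition (H1) holds whenever $K$ is closed. Condition (H2) implies $u_i(b)>\min\{u_i(x),u_i(y)\}$.

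Call a spoke $L$ with base $b$ \textbf{active} at $u_i$ if $u_i(x)\geq u_i(b)$ for some $x\in L\setminus\{b\}$. Then
\begin{equation}\label{eq:active}
[L\text{ is active}]\ \Rightarrow\ [u_i(y)<u_i(b)\text{ for all }y\in X\setminus L].
\end{equation}
In particular, at most one spoke is active.

\begin{definition}\label{def:rule}
Given a scheme and a profile $u$, consider the following procedure.
\begin{itemize}
\item[(i)] If no spoke is active, the leader names one of his best points of $K$, and that point is the outcome.
\item[(ii)] If a spoke $L$ is active, each agent names one of his best points of $L$, and the outcome is the named point nearer to the base.
\end{itemize}
Let $\Phi(u)$ be the set of outcomes that the procedure can produce. A rule $f$ is a \textbf{hub-and-spoke rule} if, for some scheme, $f(u)\in\Phi(u)$ for all $u$. Its tie-breaking is \textbf{safe} if at no profile $u$ can an agent misreport and obtain a point of $\Phi(u)$ that he prefers to $f(u)$.
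\end{definition}

\begin{remark}
With no spokes, the leader is a dictator on $K$. With a one-point hub, we obtain fixed-proportion trading. When $X$ lies on a line, we obtain two-agent generalized median rules, as in Moulin (1980) and Barber\`a and Jackson (1994). In Section~\ref{sec:example} the hub has two points, each with one spoke.
\end{remark}

The set $\Phi(u)$ is a singleton unless some agent has several best points in the set from which he chooses. These ties are the only possible source of manipulation.

\begin{proposition}\label{prop}
Let $f$ be a hub-and-spoke rule.
\begin{itemize}
\item[\rm (i)] Every profitable misreport at $u$ leads to a point of $\Phi(u)$. Hence $f$ is strategy-proof if and only if its tie-breaking is safe.
\item[\rm (ii)] If the point named by each agent depends only on his own report and on the set from which he chooses, then $f$ is strategy-proof.
\end{itemize}
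\end{proposition}

In particular, every scheme gives rise to a strategy-proof rule.

\subsection{The Theorem}

\begin{theorem}\label{thm}
A rule is strategy-proof if and only if it is a hub-and-spoke rule with safe tie-breaking.
\end{theorem}

The scheme constructed in the proof has $X$ equal to the range of the rule. The theorem shows what additional requirements do to the scheme.

\begin{corollary}\label{cor}
Let $f$ be strategy-proof.
\begin{itemize}
\item[\rm (i)] It is individually rational for $e$ if and only if it is a hub-and-spoke rule with hub $\{e\}$.
\item[\rm (ii)] If it treats equals equally, it is a hub-and-spoke rule with hub $\{\Omega/2\}$.
\item[\rm (iii)] If its range is convex and not contained in a line, it is dictatorial on its range.
\end{itemize}
\end{corollary}

Part (i) is the two-agent characterization of Barber\`a and Jackson (1995). Our proof does not use their result.

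\section{Final remark and literature review}\label{sec:final}

The characterization concerns two agents, no disposal of goods, and the full classical domain. The proof uses preferences that are neither smooth nor homothetic, so it does not settle the question on those smaller domains. It also relies on the exact opposition between two agents with the same linear utility, and we do not know a counterpart for three or more agents.

The closest results are those of Barber\`a and Jackson (1995) and Sprumont (1995) described in the Introduction. Theorem~\ref{thm} removes individual rationality from the two-agent part of the former. Unlike the latter, it allows any number of goods and discontinuous rules. Barber\`a and Jackson also treat larger economies under anonymity, non-bossiness and a condition on ties.

A second line of work keeps efficiency and shrinks the domain. Schummer (1997), Ju (2003), Hashimoto (2008) and Goswami, Mitra and Sen (2014) extend Zhou's (1991) dictatorship result to linear, Cobb--Douglas, quasilinear and other restricted preferences. Those papers do not aim to describe the inefficient rules.

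For indivisible goods and additive utilities, Amanatidis et al.\ (2017) characterize the two-agent strategy-proof rules. There, both agents can have picking rights, on separate groups of goods, and several exchanges can run in parallel. Theorem~\ref{thm} shows that neither feature survives when goods are divisible and preferences need not be additive.

We use two standard tools: option sets (Barber\`a and Peleg, 1990), and invariance of the outcome when upper contour sets shrink (Maskin, 1999), which is also central in Barber\`a and Jackson (1995). Chen and Wang (2026) use value functions of linear reports to prove a dictatorship theorem for public choice on a strictly convex surface. Their feasible set is given, whereas here the shape of the range has to be derived.

\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item Amanatidis, G., G. Birmpas, G. Christodoulou and E. Markakis (2017). Truthful allocation mechanisms without payments: Characterization and implications on fairness. \emph{ACM Conference on Economics and Computation}; arXiv:1705.10706.
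\item Barber\`a, S. and M. O. Jackson (1994). A characterization of strategy-proof social choice functions for economies with pure public goods. \emph{Social Choice and Welfare} 11, 241--252.
\item Barber\`a, S. and M. O. Jackson (1995). Strategy-proof exchange. \emph{Econometrica} 63, 51--87.
\item Barber\`a, S. and B. Peleg (1990). Strategy-proof voting schemes with continuous preferences. \emph{Social Choice and Welfare} 7, 31--38.
\item Chen, S. and P. Wang (2026). Strategy-proof choice on strictly convex frontiers. arXiv:2609.26302.
\item Goswami, M. P., M. Mitra and A. Sen (2014). Strategy proofness and Pareto efficiency in quasilinear exchange economies. \emph{Theoretical Economics} 9, 361--381.
\item Hashimoto, K. (2008). Strategy-proofness versus efficiency on the Cobb--Douglas domain of exchange economies. \emph{Social Choice and Welfare} 31, 457--473.
\item Hurwicz, L. (1972). On informationally decentralized systems. In C. B. McGuire and R. Radner (eds.), \emph{Decision and Organization}. North-Holland.
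\item Ju, B.-G. (2003). Strategy-proofness versus efficiency in exchange economies: General domain properties and applications. \emph{Social Choice and Welfare} 21, 73--93.
\item Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.
\item Moulin, H. (1980). On strategy-proofness and single peakedness. \emph{Public Choice} 35, 437--455.
\item Schummer, J. (1997). Strategy-proofness versus efficiency on restricted domains of exchange economies. \emph{Social Choice and Welfare} 14, 47--56.
\item Sprumont, Y. (1995). A note on strategyproofness in Edgeworth-box economies. \emph{Economics Letters} 49, 45--50.
\item Zhou, L. (1991). Inefficiency of strategy-proof allocation mechanisms in pure exchange economies. \emph{Social Choice and Welfare} 8, 247--254.
\end{description}}

\appendix
\section*{Appendix}

\section{Proof of Proposition \ref{prop}}

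Order each spoke outward from its base. By strict quasi-concavity, an agent's utility on a spoke is nondecreasing up to any of his best points. He has at most two best points, and no point of the spoke lies strictly between them.

Let $w=f(u)$, and suppose that agent $j$ obtains $z$ by a misreport, with $u_j(z)>u_j(w)$. Let $k$ be the other agent. We show that $z\in\Phi(u)$, and that $k$ names different points of the same set at the two profiles. This proves both parts.

Suppose that no spoke is active at $u$. Then $w$ is a best point of $X$ for the leader, so $k$ is the leader. Hence $z$ is another of his best points of $K$, as required.

Suppose that a spoke $L$ with base $b$ is active at $u$. If $k$ is the leader, $L$ remains active after the misreport. If $j$ is the leader, then $u_j(z)>u_j(w)\geq u_j(b)$, so (\ref{eq:active}) gives $z\in L\setminus\{b\}$, and again $L$ is active after the misreport. In both cases $z\in L$, and $z$ is no further out than the point that $k$ names after the misreport.

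Since $w$ is not a best point of $L$ for $j$, it is the point named by $k$ at $u$, and $j$ names a point further out. So the points before $w$ are no better for $j$ than $w$, and $z$ is further out than $w$. Thus $k$ has a second best point beyond $w$ and names it after the misreport. This is the next point of $L$ after $w$, so it equals $z$. The point named by $j$ at $u$ is then at least as far out as $z$, and so $z\in\Phi(u)$.\hfill$\Box$

\section{Proof of Theorem \ref{thm}}

Sufficiency is Proposition~\ref{prop}(i). For necessity, fix a strategy-proof rule $f$ and let $X$ denote its range. It is enough to show that $f$ is a hub-and-spoke rule, since its tie-breaking is then safe. The proof has three parts.

\textbf{Part 1} constructs the utility functions we need. It derives a restriction on the outcomes that the two agents can enforce against each other (Lemmas~\ref{lem:construct} and~\ref{lem:basic}).

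\textbf{Part 2} defines the value $V(p)$ of a price vector and shows that $V$ is convex or concave (Lemmas~\ref{lem:value}--\ref{lem:dichotomy}).

\textbf{Part 3} reads the hub and the spokes off $V$, and verifies Definitions~\ref{def:scheme} and~\ref{def:rule} (Lemmas~\ref{lem:guarantee}--\ref{lem:outcome}).

The map $x\mapsto\Omega-x$ exchanges the roles of the agents. So each statement in Parts 1 and 2 has a \emph{mirror image}, which we use without separate proof.

\subsection*{Part 1}

Let $\Pi=\R^\ell_{++}$ be the set of \textbf{prices}. When we use a price $p$ as a utility function, it stands for $z\mapsto p\cdot z$ for agent~1, and for $z\mapsto-p\cdot z$ for agent~2. For a finite set $Y\subseteq A$, put
\[
C_1(Y)=\conv Y+\R^\ell_+,\qquad C_2(Y)=\conv Y-\R^\ell_+ .
\]
Let $h(z)=\sum_{s=1}^\ell\sqrt{1+z_s}$. This function is strictly concave, strictly increasing and Lipschitz on $\R^\ell_+$. Upper contour sets are always taken in $A$.

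We say that $u$ \textbf{refines} $\varphi$ at $y$ if, for all $z\in A\setminus\{y\}$,
\[
[u(z)\geq u(y)]\ \Rightarrow\ [\varphi(z)>\varphi(y)].
\]

\begin{lemma}\label{lem:construct}
Let $\varphi\in\U_1\cup\Pi$ and $y\in A$. Let $B\subseteq A$ be a finite, possibly empty, set with $\varphi(x)>\varphi(y)$ for all $x\in B$. Put $C=C_1(B\cup\{y\})$.
\begin{itemize}
\item[\rm (i)] There is $\delta>0$ such that $\varphi(z)>\varphi(y)$ for every $z\in A\setminus\{y\}$ with $\dist(z,C)\leq\delta|z-y|$.
\item[\rm (ii)] For every $\eta>0$ there is $u\in\U_1$ that refines $\varphi$ at $y$, ranks all points of $B$ above $y$, and has its upper contour set at $y$ within distance $\eta$ of $C$.
\item[\rm (iii)] Given $x\in B$ and $u'\in\U_1$, the function in {\rm (ii)} can be chosen so that it also refines $u'$ at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By monotonicity and quasi-concavity (strict, or linearity if $\varphi\in\Pi$), $\varphi>\varphi(y)$ on $C\setminus\{y\}$. Suppose that $z_n\in A\setminus\{y\}$ satisfy $\dist(z_n,C)\leq|z_n-y|/n$ and $\varphi(z_n)\leq\varphi(y)$. Every limit point of $(z_n)$ lies in $C$, so $z_n\to y$.

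Along a subsequence, $d_n=(z_n-y)/|z_n-y|$ converges to some $d$ in the tangent cone of the polyhedron $C$ at $y$. Fix $t>0$ such that $y+td\in C$ and $t$ is smaller than every positive coordinate of $y$. Then $y+td_n\in\R^\ell_+$, and $\varphi(y+td_n)>\varphi(y)$ for large $n$. As $z_n$ lies strictly between $y$ and $y+td_n$, we get $\varphi(z_n)>\varphi(y)$, a contradiction.

(ii) Since $y\notin C_1(B)$, there is $r\in\R^\ell_+$ with $r\cdot x>r\cdot y$ for all $x\in B$. Scale $r$ so that $g(z)=r\cdot z+h(z)$ ranks all points of $B$ above $y$. For $\varepsilon>0$ let
\[
u(z)=-\dist(z,C)+\varepsilon g(z).
\]
The first term is concave and nondecreasing. So $u\in\U_1$, and $u$ ranks $B$ above $y$. If $u(z)\geq u(y)$, then $\dist(z,C)\leq\varepsilon\,\mathrm{Lip}(g)\,|z-y|$. By (i), any small $\varepsilon$ works.

(iii) By (ii) with empty $B$, some $u''\in\U_1$ refines $u'$ at $x$. After a positive affine transformation, the values of $u''$ on $A$ lie strictly between $u(y)$ and $u(x)$. The function $\min\{u,u''\}$ belongs to $\U_1$ and ranks $B$ above $y$. Its upper contour set at $y$ is that of $u$, and its upper contour set at $x$ is contained in that of $u''$.
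\end{proof}

Strategy-proofness, applied in both directions between $u_j$ and $u_j'$, gives
\begin{equation}\label{eq:mono}
[f(u)=y\text{ and }u_j'\text{ refines }u_j\text{ at }y]\ \Rightarrow\ [f(u_j',u_{-j})=y].
\end{equation}
For each $x\in X$ fix a profile $u^x$ with outcome $x$. Call $u_j$ \textbf{sharp} at $x$ if it refines $u_j^x$ at $x$. By (\ref{eq:mono}), if one agent's report is sharp at $x$, then $x$ is in the other agent's option set.

For $x,y\in A$, write $y\lhd_1x$ if there is $u_1$ with $y\in\cl O_2(u_1)$ and $u_1(x)>u_1(y)$. In words, $y$ can be imposed on agent~1 although he prefers $x$. Define $y\lhd_2x$ symmetrically. In particular, $y\lhd_jx$ whenever $f(u)=y$ and $u_j(x)>u_j(y)$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm (i)] The relations $y\lhd_1x$ and $x\lhd_2y$ never hold together.
\item[\rm (ii)] At no profile $u$ do both agents strictly prefer a point of $X$ to $f(u)$.
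\item[\rm (iii)] If $x,y\in X$ are distinct, then $p\cdot(x-y)$ takes positive, negative and zero values as $p$ ranges over $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that both hold. Moving $x$ and $y$ slightly, we may assume that $f(u_1,u_2')=y$ and $f(u_1',u_2)=x$, with $u_1(x)>u_1(y)$ and $u_2(y)>u_2(x)$. By Lemma~\ref{lem:construct}, some $u_1^*$ refines $u_1$ at $y$ and $u_1'$ at $x$. Likewise, some $u_2^*$ refines $u_2$ at $x$ and $u_2'$ at $y$. By (\ref{eq:mono}), $f(u^*)$ equals both $y$ and $x$, which is impossible.

(ii) Suppose that both prefer $x\in X$ to $y=f(u)$. For each $j$, let $u_j^*$ refine $u_j$ at $y$ and be sharp at $x$. Again $f(u^*)$ equals both $y$ and $x$.

(iii) If $x\geq y$, then the profiles $u^y$ and $u^x$ give $y\lhd_1x$ and $x\lhd_2y$, contrary to (i). Likewise $y\geq x$ fails. So $x-y$ has a positive and a negative coordinate.
\end{proof}

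\subsection*{Part 2}

For $p\in\Pi$ and $\varepsilon>0$, let $v_p^\varepsilon$ be the outcome when both agents evaluate their own bundle $c$ by $p\cdot c+\varepsilon h(c)$. With $M=h(\Omega)-h(0)$, we have for all $z\in A$
\begin{equation}\label{eq:saddle}
[p\cdot z>p\cdot v_p^\varepsilon+M\varepsilon]\Rightarrow[v_p^\varepsilon\lhd_1z],\qquad
[p\cdot z<p\cdot v_p^\varepsilon-M\varepsilon]\Rightarrow[v_p^\varepsilon\lhd_2z].
\end{equation}
Lemma~\ref{lem:basic}(i) then gives $|p\cdot v_p^\varepsilon-p\cdot v_p^{\varepsilon'}|\leq M\max\{\varepsilon,\varepsilon'\}$. So the limit
\[
V(p)=\lim_{\varepsilon\to0}p\cdot v_p^\varepsilon
\]
exists. For each $p$ fix a limit point $v_p\in A$ of $v_p^\varepsilon$ as $\varepsilon\to0$. Then $V(p)=p\cdot v_p$.

\begin{lemma}\label{lem:value}
Let $p,q\in\Pi$.
\begin{itemize}
\item[\rm (i)] Let $f(u)=w$. If $p\cdot w<V(p)$, then $u_1(w)\geq u_1(v_p)$. If $p\cdot w>V(p)$, then $u_2(w)\geq u_2(v_p)$.
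\item[\rm (ii)] The numbers $p\cdot(v_q-v_p)$ and $q\cdot(v_q-v_p)$ are neither both positive nor both negative.
\item[\rm (iii)] For some $\lambda\in[0,1]$, $V(q)-V(p)=(q-p)\cdot(\lambda v_p+(1-\lambda)v_q)$. In particular, $V$ is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $p\cdot w<V(p)$, then $v_p^\varepsilon\lhd_2w$ for small $\varepsilon$, by (\ref{eq:saddle}). So $w\lhd_1v_p^\varepsilon$ fails, and $u_1(w)\geq u_1(v_p^\varepsilon)$. Pass to the limit. The second claim is the mirror image.

(ii) If both are positive, (\ref{eq:saddle}) gives $v_p^\varepsilon\lhd_1v_q^{\varepsilon'}$ and $v_q^{\varepsilon'}\lhd_2v_p^\varepsilon$ for suitable small $\varepsilon$ and $\varepsilon'$. This contradicts Lemma~\ref{lem:basic}(i). If both are negative, exchange $p$ and $q$.

(iii) By (ii), some $m=p+\lambda(q-p)$ with $\lambda\in[0,1]$ satisfies $m\cdot v_p=m\cdot v_q$. Hence $V(q)-V(p)=(m-p)\cdot v_p+(q-m)\cdot v_q$.
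\end{proof}

Call a price $p$ \textbf{regular} if, for every $\eta>0$, the set $\{q:|v_q-v_p|<\eta\}$ is dense in some neighborhood of $p$.

\begin{lemma}\label{lem:regular}
Regular prices are dense in $\Pi$. If $p$ is regular, then $V$ is differentiable at $p$ with gradient $v_p$. Moreover, $f(u)=v_p$ whenever $u_1$ and $u_2$ both refine $p$ at $v_p$. In particular, $v_p\in X$.
\end{lemma}

\begin{proof}
For each $n$, partition $A$ into finitely many sets of diameter less than $1/n$. Take their preimages under $q\mapsto v_q$. For each preimage $S$, the set $S\setminus\operatorname{int}\cl S$ is nowhere dense. Every price outside these countably many nowhere dense sets is regular, so Baire's theorem gives density.

Let $p$ be regular and $\eta>0$. By Lemma~\ref{lem:value}(iii),
\[
|V(q)-V(p)-(q-p)\cdot v_p|\leq\eta|q-p|
\]
on a dense subset of a neighborhood of $p$. By continuity the inequality holds on the whole neighborhood. This proves differentiability.

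Let $u_1$ and $u_2$ refine $p$ at $v_p$, and suppose that $w=f(u)\neq v_p$. By symmetry, assume $p\cdot w\leq V(p)$. The function $q\mapsto V(q)-q\cdot w$ is nonnegative at $p$ and has a nonzero gradient there. So the open set on which it is positive has $p$ in its closure. By regularity, this set contains prices $q_n$ with $v_{q_n}\to v_p$. Lemma~\ref{lem:value}(i) gives $u_1(w)\geq u_1(v_{q_n})$, and hence $u_1(w)\geq u_1(v_p)$. Since $u_1$ refines $p$ at $v_p$, we get $p\cdot w>V(p)$, a contradiction.
\end{proof}

Combining this with Lemma~\ref{lem:construct}(ii), we obtain, for regular $p$ and $x\in A$,
\begin{equation}\label{eq:witness}
[p\cdot x>V(p)]\ \Rightarrow\ [f(u)=v_p\text{ and }u_1(x)>u_1(v_p)\text{ for some profile }u].
\end{equation}

The next lemma turns a single profile into information about $V$.

\begin{lemma}\label{lem:tilt}
Let $f(u)=y$, and let $x\in X$ satisfy $u_1(x)>u_1(y)$. Let $m\in\Pi$ satisfy $m\cdot x=m\cdot y$. Then $V(p)\leq p\cdot y$ for every $p$ close enough to $m$ with $p\cdot x>p\cdot y$.
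\end{lemma}

\begin{proof}
The proof consists of two claims.

\medskip\noindent\textsc{Claim 1}: For such $p$, every $z\in A\cap C_2(\{x,y\})$ with $z\neq y$ and $p\cdot z\geq p\cdot y$ satisfies $u_1(z)>u_1(y)$.

Write $z=y+\lambda(x-y)-d$ with $\lambda\in[0,1]$ and $d\geq0$. Then $p\cdot d\leq\lambda\,p\cdot(x-y)$. So $|d|\leq\lambda\kappa$, where $\kappa=p\cdot(x-y)/\min_sp_s$. Therefore
\[
\dist(z,C_1(\{x,y\}))\leq\lambda\kappa\quad\text{and}\quad|z-y|\geq\lambda(|x-y|-\kappa).
\]
Since $\kappa\to0$ as $p\to m$, the claim follows from Lemma~\ref{lem:construct}(i).

\medskip\noindent\textsc{Claim 2}: For such $p$, we have $V(p)\leq p\cdot y$.

Suppose not. For small $\varepsilon$, the point $v=v_p^\varepsilon$ satisfies $p\cdot v>p\cdot y$ and $v\lhd_2y$. Use Lemma~\ref{lem:construct} to choose:
\begin{itemize}
\item $u_1'$ that refines $p$ at $y$, ranks $x$ and $v$ above $y$, and is sharp at $x$;
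\item $u_2^n$ that refines $u_2$ at $y$, and whose upper contour set at $x$ is within $1/n$ of $C_2(\{x,y\})$.
\end{itemize}
For the second choice, start from a price at which $y$ is cheaper than $x$. Such a price exists by Lemma~\ref{lem:basic}(iii).

By (\ref{eq:mono}), $f(u_1,u_2^n)=y$. Put $z_n=f(u_1',u_2^n)$. Since $x\in O_2(u_1')$, we have $u_2^n(z_n)\geq u_2^n(x)$. Agent~1's incentives give $u_1(z_n)\leq u_1(y)$ and $u_1'(z_n)\geq u_1'(y)$, and the latter implies $p\cdot z_n\geq p\cdot y$. So every limit point $z$ of $(z_n)$ lies in $C_2(\{x,y\})$ and satisfies $p\cdot z\geq p\cdot y$ and $u_1(z)\leq u_1(y)$. By Claim~1, $z=y$.

Thus $y\in\cl O_2(u_1')$, and so $y\lhd_1v$. This contradicts Lemma~\ref{lem:basic}(i).
\end{proof}

Define
\[
\Delta(q,p)=V(q)-q\cdot v_p=q\cdot(v_q-v_p).
\]
This is continuous in $q$. By Lemma~\ref{lem:value}(ii), $\Delta(q,p)$ and $\Delta(p,q)$ never have strictly opposite signs.

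\begin{lemma}\label{lem:halfspace}
Let $p$ and $q$ be regular, with $\Delta(q,p)>0$. Then $\Delta(p,q)>0$, and $\Delta(r,p)>0$ for every $r\in\Pi$ with $r\cdot v_q>r\cdot v_p$.
\end{lemma}

\begin{proof}
We have $v_p\in X$ and $q\cdot v_p<V(q)$. So the mirror images of (\ref{eq:witness}) and Lemma~\ref{lem:tilt} apply with $y=v_q$ and $x=v_p$. They show that, whenever $m\cdot v_p=m\cdot v_q$,
\begin{equation}\label{eq:beyond}
\Delta(s,p)\geq s\cdot(v_q-v_p)\quad\text{for all $s$ near $m$ with }s\cdot v_q>s\cdot v_p.
\end{equation}

We know that $\Delta(p,q)\geq0$. If equality held, we could take $m=p$ and $s=p+t(v_q-v_p)$ in (\ref{eq:beyond}). This would give $\Delta(s,p)\geq t|v_q-v_p|^2$ for small $t>0$, although $V$ has gradient $v_p$ at $p$. So $\Delta(p,q)>0$, that is, $p\cdot v_q<p\cdot v_p$.

Now let $r\cdot v_q>r\cdot v_p$. Put $p_t=p+t(r-p)$ and $g(t)=\Delta(p_t,p)$. The segment from $p$ to $r$ crosses the hyperplane $\{m:m\cdot v_p=m\cdot v_q\}$. So (\ref{eq:beyond}) gives $g(t_0)>0$ for some $t_0\in(0,1)$.

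Whenever $g(t)=p_t\cdot(v_{p_t}-v_p)$ is positive, Lemma~\ref{lem:value}(ii) gives $p\cdot(v_{p_t}-v_p)\leq0$, and hence $(r-p)\cdot(v_{p_t}-v_p)>0$. So if $t>t_0$ and $g(t)>0$, Lemma~\ref{lem:value}(iii) yields, for some $\lambda\in[0,1]$,
\[
g(t)-g(t_0)=(t-t_0)\,(r-p)\cdot\big(\lambda v_{p_{t_0}}+(1-\lambda)v_{p_t}-v_p\big)>0.
\]
Thus on $[t_0,1]$ the continuous function $g$ takes no value in $(0,g(t_0))$. Therefore $\Delta(r,p)=g(1)>0$.
\end{proof}

Call a pair of regular prices $\{p,q\}$ \textbf{positive} if $\Delta(q,p)>0$, and \textbf{negative} if $\Delta(q,p)<0$. By Lemma~\ref{lem:halfspace} and its mirror image, the order of $p$ and $q$ does not matter. The mirror image also says that, for a negative pair, $\Delta(r,p)<0$ whenever $r\cdot v_q<r\cdot v_p$.

\begin{lemma}\label{lem:dichotomy}
Positive and negative pairs do not both exist.
\end{lemma}

\begin{proof}
Let $\{p,q\}$ be positive and $\{p',q'\}$ negative. Choose a regular $r$ with $r\cdot v_p\neq r\cdot v_q$ and $r\cdot v_{p'}\neq r\cdot v_{q'}$. Renaming within each pair, assume that $r\cdot v_q>r\cdot v_p$ and $r\cdot v_{q'}<r\cdot v_{p'}$. By Lemma~\ref{lem:halfspace}, $\{p,r\}$ is positive and $\{p',r\}$ is negative.

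The function $\Delta(\cdot,r)$ is positive on the open half-space $\{s:s\cdot v_p>s\cdot v_r\}$, and negative at $p'$. By continuity, $p'$ is outside the closure of this half-space, so $p'\cdot v_r>p'\cdot v_p$. Applying Lemma~\ref{lem:halfspace} to $\{p,r\}$ once more gives $\Delta(p',p)>0$.

The mirror argument gives $\Delta(p,p')<0$. These signs are strictly opposite, a contradiction.
\end{proof}

Exchanging the agents changes the sign of $\Delta$. So we may assume that there is no negative pair. By density and continuity,
\begin{equation}\label{eq:convex}
V(q)\geq q\cdot v_p\quad\text{for all }q\in\Pi\text{ and all regular }p.
\end{equation}

\subsection*{Part 3}

Define the hub by
\[
K=\{x\in X:\ p\cdot x\leq V(p)\text{ for all }p\in\Pi\}.
\]
By Lemma~\ref{lem:regular} and (\ref{eq:convex}), it contains $v_p$ for every regular $p$. We call the points of $X\setminus K$ \textbf{outer}.

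\begin{lemma}\label{lem:guarantee}
Let $x,y\in X$ and $r\in\Pi$.
\begin{itemize}
\item[\rm (i)] For every profile $u$ and every $a\in K$, we have $u_1(f(u))\geq u_1(a)$.
\item[\rm (ii)] If $a\in K$ and $r\cdot y<r\cdot x<r\cdot a$, then $x\lhd_2y$.
\item[\rm (iii)] Let $p$ be regular, with $p\cdot x>V(p)$ and $p\cdot y>V(p)$. If $r\cdot v_p<r\cdot y<r\cdot x$, then $y\lhd_1x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $u_1(a)>u_1(w)$, where $w=f(u)$. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:tilt} give a price $p$ with $V(p)\leq p\cdot w<p\cdot a$. This contradicts $a\in K$.

(ii) Let $u_2$ refine $r$ at $x$ and rank $y$ above $x$. Let $u_1^n$ be sharp at $x$, with upper contour set at $a$ within $1/n$ of $C_1(\{x,a\})$. These functions exist by Lemmas~\ref{lem:construct} and~\ref{lem:basic}(iii).

Put $z_n=f(u_1^n,u_2)$. Then $u_2(z_n)\geq u_2(x)$ by sharpness, and $u_1^n(z_n)\geq u_1^n(a)$ by (i). So every limit point $z$ of $(z_n)$ lies in $C_1(\{x,a\})$, whence $r\cdot z\geq r\cdot x$. It also satisfies $u_2(z)\geq u_2(x)$. Since $u_2$ refines $r$ at $x$, we get $z=x$. Thus $x\in\cl O_1(u_2)$, and $x\lhd_2y$.

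(iii) Let $u_1$ refine $r$ at $y$ and rank $x$ above $y$. Choose it with upper contour set at $y$ so close to $C_1(\{x,y\})$ that $p\cdot z>V(p)$ throughout this set. Let $u_2^n$ be sharp at $y$, with upper contour set at $v_p$ within $1/n$ of $C_2(\{y,v_p\})$.

Put $z_n=f(u_1,u_2^n)$. Then $u_1(z_n)\geq u_1(y)$ by sharpness, so $p\cdot z_n>V(p)$. Lemma~\ref{lem:value}(i) gives $u_2^n(z_n)\geq u_2^n(v_p)$. So every limit point $z$ of $(z_n)$ satisfies $r\cdot z\leq r\cdot y$ and $u_1(z)\geq u_1(y)$, and hence equals $y$. Thus $y\in\cl O_2(u_1)$, and $y\lhd_1x$.
\end{proof}

\begin{lemma}\label{lem:base}
For every outer point $x$ there is a point $b(x)\in K$ such that
\[
\{p\in\Pi:p\cdot x>V(p)\}=\{p\in\Pi:p\cdot x>p\cdot b(x)\}.
\]
On this set $V(p)=p\cdot b(x)$, and $v_p=b(x)$ for every regular $p$ in it.
\end{lemma}

\begin{proof}
The set $G$ on the left is open and nonempty. Let $p,q\in G$ be regular. Put $\alpha(r)=r\cdot(x-v_p)$ and $\beta(r)=r\cdot(x-v_q)$.

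By (\ref{eq:witness}), $v_p\lhd_1x$, so $x\lhd_2v_p$ fails. By Lemma~\ref{lem:guarantee}(ii), no price satisfies $r\cdot v_p<r\cdot x<r\cdot v_q$. The same holds with $p$ and $q$ exchanged. So $\alpha$ and $\beta$ never have strictly opposite signs on $\Pi$.

Both linear functions are nonzero, and $\alpha$ changes sign on $\Pi$ by Lemma~\ref{lem:basic}(iii). Hence $\beta$ vanishes on the zero set of $\alpha$ in $\Pi$, and $\beta=c\alpha$ for some $c>0$. By (\ref{eq:convex}), $\beta(p)\geq\alpha(p)>0$, so $c\geq1$. Symmetrically $c\leq1$. Therefore $v_p=v_q$.

Call this common point $b(x)$. By density, $V(p)=p\cdot b(x)$ on $G$. So $G$ is contained in the convex set on the right, and is both open and closed in it. The two sets are therefore equal.
\end{proof}

For an outer point $x$ with $b=b(x)$, put
\begin{gather*}
\Pi^+(x)=\{p\in\Pi:p\cdot x>p\cdot b\},\qquad \Pi^-(x)=\{p\in\Pi:p\cdot x<p\cdot b\},\\
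L(x)=X\cap\{b+t(x-b):t\geq0\}.
\end{gather*}
The sets $\Pi^\pm(x)$ are open and nonempty. If $y\in L(x)\setminus\{b\}$ and $p\in\Pi^+(x)$ is regular, then $p\cdot y>p\cdot b=V(p)$. So $y$ is outer and $b(y)=v_p=b$. Thus $L(x)\cap K=\{b\}$, and distinct sets $L(x)$ share at most a common base. These sets will be the spokes.

\begin{lemma}\label{lem:exclusive}
Condition {\rm (H2)} holds with agent~1 as the leader, or else $K$ is a single point and {\rm (H2)} holds with agent~2 as the leader.
\end{lemma}

\begin{proof}
Let $x$ be outer, $b=b(x)$ and $y\in X\setminus L(x)$. Call the pair $(x,y)$ \emph{compatible} if some price makes both $x$ and $y$ strictly dearer than $b$.

If the pair is not compatible, then $b\in C_1(\{x,y\})$. Indeed, otherwise a nonnegative vector strictly separates $b$ from this set, and it can be perturbed to a price. So $b\geq\lambda x+(1-\lambda)y$ for some $\lambda\in[0,1]$, and $\lambda\in(0,1)$ by Lemma~\ref{lem:basic}(iii). This is the inequality in (H2) for agent~1. In the same way, the inequality for agent~2 holds if no price makes both points strictly cheaper than $b$.

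\medskip\noindent\textsc{Claim 1}: If $(x,y)$ is compatible, then $y$ is outer, $b(y)=b$, and $\Pi^-(x)\cap\Pi^-(y)=\emptyset$.

Take a regular $p$ that makes both points dearer than $b$. Then $v_p=b$ and $p\cdot y>V(p)$, so $y$ is outer and $b(y)=b$. Since $y\notin L(x)$, the vectors $x-b$ and $y-b$ are linearly independent.

Suppose that $q\in\Pi^-(x)\cap\Pi^-(y)$. As $r$ moves along the segment from $p$ to $q$, each of $r\cdot(x-b)$ and $r\cdot(y-b)$ changes sign once. Perturbing $q$, we may assume that they do so at different points. By symmetry, assume that $r\cdot(y-b)$ changes sign first.

Just before the first change, $r\cdot b<r\cdot y<r\cdot x$, so $y\lhd_1x$ by Lemma~\ref{lem:guarantee}(iii). Just after the second change, $r\cdot y<r\cdot x<r\cdot b$, so $x\lhd_2y$ by Lemma~\ref{lem:guarantee}(ii). This contradicts Lemma~\ref{lem:basic}(i), and proves the claim.

\medskip\noindent\textsc{Claim 2}: If some pair $(x,y)$ is compatible, then $K=\{b\}$.

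Suppose that $a\in K\setminus\{b\}$. The open set $W=\{q\in\Pi:q\cdot a>q\cdot b\}$ is nonempty. It misses $\Pi^+(x)$ and $\Pi^+(y)$, because on these sets $q\cdot a\leq V(q)=q\cdot b$. Being open, $W$ must then meet $\Pi^-(x)\cap\Pi^-(y)$, contrary to Claim~1.

\medskip\noindent\textsc{Claim 3}: If some pair $(x,y)$ is compatible, then so is every pair of outer points on distinct spokes.

By Claim~2 all spokes have the base $b$, and compatibility depends only on the two spokes involved. Let $z$ be an outer point on a third spoke, and suppose that $(x,z)$ is not compatible. Since the sets involved are open, this assumption and Claim~1 give
\[
\Pi^+(z)\subseteq\Pi^-(x)\subseteq\Pi^+(y).
\]
So $(y,z)$ is compatible. Claim~1 then gives $\Pi^-(y)\subseteq\Pi^+(z)\subseteq\Pi^+(y)$, which is absurd. Thus a spoke compatible with one other spoke is compatible with all the others. Applying this twice proves the claim.

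\medskip
If no pair is compatible, (H2) holds for agent~1. Otherwise $K$ is a single point, and Claims~1 and~3 give (H2) for agent~2.
\end{proof}

Let $i$ be the leader given by Lemma~\ref{lem:exclusive}. Implication (\ref{eq:active}) used only (H2), so it is now available.

\begin{lemma}\label{lem:outcome}
Condition {\rm (H1)} holds, every spoke is closed, and $f(u)\in\Phi(u)$ for every profile $u$.
\end{lemma}

\begin{proof}
Let $w=f(u)$.

\medskip\noindent\textsc{Claim 1}: If $w$ is outer, both agents weakly prefer $w$ to every point $y\in L(w)$ between $b=b(w)$ and $w$, including $b$.

Take a regular $p\in\Pi^+(w)$, so that $v_p=b$. For $y=b$ the claim follows from Lemmas~\ref{lem:guarantee}(i) and~\ref{lem:value}(i).

Let $y$ lie strictly between $b$ and $w$. For $r\in\Pi^-(w)$ we have $r\cdot w<r\cdot y<r\cdot b$, so $y\lhd_2w$ by Lemma~\ref{lem:guarantee}(ii). We also have $p\cdot b<p\cdot y<p\cdot w$, so $y\lhd_1w$ by Lemma~\ref{lem:guarantee}(iii). By Lemma~\ref{lem:basic}(i), neither $w\lhd_1y$ nor $w\lhd_2y$ holds. This proves the claim.

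\medskip\noindent\textsc{Claim 2}: If no spoke is active, then $w$ is a best point of $K$ for the leader. If a spoke $L$ is active, then $w\in L$.

The leader weakly prefers $w$ to every point of $K$. For $i=1$ this is Lemma~\ref{lem:guarantee}(i). For $i=2$ the hub is a single point, and Claim~1 applies.

If no spoke is active, Claim~1 shows that $w$ is not outer, so $w$ is a best point of $K$. If $L$ is active, then $w\in L$ by (\ref{eq:active}). This proves the claim.

When a spoke is active, its base is the leader's best point of $K$, by (\ref{eq:active}). So (H1) holds in both cases.

\medskip\noindent\textsc{Claim 3}: Every spoke $L$ is closed.

Let $z\in\cl L$ differ from the base $b$. By Lemma~\ref{lem:basic}(iii), some price $m$ is orthogonal to the direction of $L$. Take a profile at which both agents refine $m$ at $z$. Both strictly prefer $z$ to every other allocation on the line through $L$.

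Points of $L$ near $z$ are better than $b$, so $L$ is active, and the outcome lies in $L$ by Claim~2. If the outcome differed from $z$, both agents would strictly prefer some point of $L$ near $z$, contrary to Lemma~\ref{lem:basic}(ii). So the outcome is $z$, and $z\in L$.

\medskip
It remains to locate $w$ on an active spoke $L$. By Claims~1 and~3, each agent has a best point of $L$ at $w$ or further out. Suppose that $w$ is a best point for neither agent. Then both have best points strictly further out. By strict quasi-concavity, both strictly prefer the nearer of these two points to $w$, contrary to Lemma~\ref{lem:basic}(ii).

So $w$ is a best point of $L$ for one agent, and the other has a best point at least as far out. Hence $w\in\Phi(u)$.
\end{proof}

Lemmas~\ref{lem:exclusive} and~\ref{lem:outcome} show that $f$ is a hub-and-spoke rule. This proves the Theorem.\hfill$\Box$

\section{Proof of Corollary \ref{cor}}

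We use the notation of Appendix~B.

(i) If $f$ is individually rational for $e$, then $|p\cdot v_p^\varepsilon-p\cdot e|\leq M\varepsilon$. So $V(p)=p\cdot e$ for all $p$. By Lemma~\ref{lem:regular}, $e\in X$. Hence $K=\{x\in X:x\leq e\}$, which is $\{e\}$ by Lemma~\ref{lem:basic}(iii).

Conversely, let the hub be $\{e\}$. The outcome is either $e$, or it lies on a spoke between $e$ and a best point of each agent. So both agents weakly prefer it to $e$.

(ii) Equal treatment gives $|p\cdot v_p^\varepsilon-p\cdot(\Omega-v_p^\varepsilon)|\leq M\varepsilon$. So $V(p)=p\cdot\Omega/2$, and we conclude as in (i).

(iii) Suppose that there is a spoke $L$ with base $b$. Take $x\in L\setminus\{b\}$, and take $y\in X$ off the line through $L$. The point $\lambda x+(1-\lambda)y$ in (H2) belongs to $X$, differs from $b$, and is comparable with $b$ coordinate by coordinate. This contradicts Lemma~\ref{lem:basic}(iii). So there are no spokes, and the leader is a dictator on $K=X$.\hfill$\Box$

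\end{document}
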